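\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}

\begin{document}

\begin{center}
{\Large\bf A short proof of the existence and continuity\\[3pt] of intrinsic entropies}

\vspace*{.2in}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jog and Anantharam showed that the $\lfloor n\theta\rfloor^{\text{th}}$ intrinsic volumes of the typical sets of a log-concave random variable $X$ have an exponential growth rate $h_X(\theta)$, and that this rate is continuous on $[0,1]$. We give a short and elementary proof of their theorem in its full generality. One super-additivity inequality gives both the existence of the rate and its continuity on $(0,1)$. One Gaussian integral then handles both endpoints, by showing that $h_X(\theta)$ exceeds $\theta h(X)$ by at most $-2\theta\log\theta-(1-\theta)\log(1-\theta)$.
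\end{abstract}

\section{Introduction}

Information theory and convex geometry meet in the typical sets of a log-concave distribution. These sets are convex, and their volumes determine the entropy. Volume is only the last of the $n+1$ \emph{intrinsic volumes} of a convex set in $\R^n$, so one may ask what the others determine. Jog \& Anantharam \cite{JA15,JA17} found that they give a continuous family of \emph{intrinsic entropies}. The purpose of this paper is to prove that result by elementary means.

We write $|K|$ for volume, $\oplus$ for Minkowski addition, $B_n$ for the Euclidean unit ball of $\R^n$, and $\omega_j:=|B_j|=\pi^{j/2}/\Gamma(1+j/2)$. The geometry we need is contained in the following classical statement:

\begin{theorem}[Properties of intrinsic volumes \cite{Had75,KR97,Sch14}]\label{thm:classical}
Let $K\subseteq\R^n$ and $L\subseteq\R^m$ be nonempty, compact and convex. Define $V_0(K),\dots,V_n(K)$ by Steiner's formula
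\[
|K\oplus tB_n|=\sum_{j=0}^n V_{n-j}(K)\,\omega_jt^j,\qquad t\ge0.
\]
\begin{enumerate}
\item[(a)] Each $V_k$ is non-negative, translation invariant, increasing under inclusion, and homogeneous of degree $k$. Also, $V_0(K)=1$ and $V_n(K)=|K|$.
\item[(b)] (Hadwiger's formula.) If $d(x,K)$ is the Euclidean distance from $x$ to $K$, then
\[
\sum_{k=0}^nV_k(K)\,s^{n-k}=\int_{\R^n}e^{-\pi d(x,K)^2/s^2}\,dx\qquad\text{for all } s>0.
\]
\item[(c)] $V_i(K\times L)=\sum_{j+k=i}V_j(K)V_k(L)$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) follow from Steiner's formula in a few lines, which we include in Appendix \ref{app}.

\begin{definition}[Log-concave distributions and typical sets \cite{JA17}]
A real random variable $X$ is \emph{log-concave} if it has a density $e^{-\Phi}$, with $\Phi:\R\to\R\cup\{+\infty\}$ convex and lower-semicontinuous. For $\epsilon>0$ and $n\ge1$, put
\[
\cT_n^\epsilon:=\Big\{x\in\R^n ~\Big|~ \sum_{i=1}^n\Phi(x_i)\le n(h(X)+\epsilon)\Big\},
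\qquad \mu_n^\epsilon(k):=V_k(\cT_n^\epsilon),
\]
where $h(X)=E\,\Phi(X)$ is the differential entropy.
\end{definition}

Since $e^{-\Phi}$ is integrable, the convex function $\Phi$ grows at least linearly at $\pm\infty$. Hence $\Phi$ attains its minimum, $h(X)$ is finite, and $\cT_n^\epsilon$ is nonempty, compact and convex. With $0\log0:=0$, let
\[
\psi(\theta):=-2\theta\log\theta-(1-\theta)\log(1-\theta).
\]
This function is continuous on $[0,1]$ and vanishes at both endpoints. We prove the following:

\begin{theorem}\label{thm:main}
Let $X$ be log-concave. For every $\theta\in[0,1]$, both limits in
\[
h_X(\theta):=\lim_{\epsilon\to0_+}\lim_{n\to\infty}\frac1n\log\mu_n^\epsilon(\lfloor n\theta\rfloor)
\]
exist and are finite, and $h_X$ is continuous on $[0,1]$. Moreover,
\begin{equation}\label{eq:sandwich}
\theta h(X)\le h_X(\theta)\le\theta h(X)+\psi(\theta).
\end{equation}
In particular, $h_X(0)=0$ and $h_X(1)=h(X)$.
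\end{theorem}

Apart from the upper bound in \eqref{eq:sandwich}, this is due to Jog \& Anantharam \cite[Theorem 1.5 and its proof]{JA17}. We know of two earlier approaches to limits of this kind:
\begin{enumerate}
\item \textbf{Large deviations:} The proof in \cite{JA17} derives a large deviation principle for the sequences $\mu_n^\epsilon$ from the G\"artner-Ellis theorem and an analysis of convex conjugates. It then obtains pointwise convergence from the Alexandrov-Fenchel inequality. The endpoints need two further results: the exact intrinsic volumes of crosspolytopes at $\theta=0$, and a Loomis-Whitney type inequality of Campi \& Gronchi at $\theta=1$.
\item \textbf{Curvature integrals:} Kabluchko et al.\ \cite{KMP26} computed the growth rates for $\ell_p$-balls, and Sadok \cite{Sad26} extended this to Orlicz balls whose defining function lies in $C^1(\R)\cap C^2(\R\setminus\{0\})$. These papers use curvature measures and Laplace's method. They give a variational formula for the rate, but do not treat general $\Phi$.
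\end{enumerate}

Our proof uses none of these tools. Besides Theorem \ref{thm:classical}, it needs only Fekete's lemma and the weak law of large numbers. From \cite{JA17} we keep the observation that a product of typical sets lies in a typical set. The main change is that we retain a single term of the convolution in Theorem \ref{thm:classical}(c), so that no generating function has to be inverted.

The individual devices have precedents. Two-variable versions of Fekete's lemma are standard for lattice models; see Janse van Rensburg \cite{JvR16}. Alonso-Guti\'errez et al.\ \cite{AHY19} estimate Hadwiger's integral by viewing its integrand as a sup-convolution. We combine that viewpoint with a Chernoff-type weight, as used for volumes of Orlicz balls in \cite{KP20}, and with the level-set argument familiar from the one-dimensional Pr\'ekopa-Leindler inequality.

Section \ref{sec:estimates} contains the two estimates on which the proof rests. The proof of Theorem \ref{thm:main} then has two parts: Section \ref{sec:A} shows that the limits exist (part A), and Section \ref{sec:B} proves continuity and \eqref{eq:sandwich} (part B). Section \ref{sec:conclusion} has some closing comments.

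\section{Two estimates}\label{sec:estimates}

We first record the effect of a change of units.

\begin{remark}\label{rem:scale}
Replace $X$ by $cX+b$, where $c>0$. Then $\Phi(x)$ becomes $\Phi((x-b)/c)+\log c$, the entropy becomes $h(X)+\log c$, and $\cT_n^\epsilon$ becomes a translate of $c\,\cT_n^\epsilon$. Thus $\frac1n\log\mu_n^\epsilon(k)$ and $\frac kn h(X)$ both change by $\frac kn\log c$. We may therefore translate and rescale $X$ as we please when proving Theorem \ref{thm:main}, and likewise when proving Lemma \ref{lem:upper} below.
\end{remark}

\subsection{An upper bound for intrinsic volumes}

\begin{lemma}\label{lem:upper}
Let $\epsilon>0$, $n\ge1$ and $0\le k\le n$, and put $\theta=k/n$. Then
\[
\frac1n\log\mu_n^\epsilon(k)\le\theta\,(h(X)+\epsilon)+\psi(\theta).
\]
\end{lemma}

\begin{proof}
For $k=0$, both sides vanish. For $k=n$, the claim holds because the product density is at least $e^{-n(h(X)+\epsilon)}$ on $\cT_n^\epsilon$ and has integral $1$. So let $0<\theta<1$. By Remark \ref{rem:scale}, we may assume $\min\Phi=\Phi(0)=0$. For $s>0$, define on $\R$ the functions
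\[
f(y):=e^{-\theta\Phi(y)},\qquad g(z):=e^{-\pi z^2/s^2},\qquad w(x):=\sup_{y\in\R}f(y)\,g(x-y).
\]
The function $w$ is a supremum of continuous functions, so it is measurable.

We have $\int g=s$. Convexity gives $\Phi(\theta y)\le\theta\Phi(y)$, so $\int f\le\int e^{-\Phi(\theta y)}\,dy=1/\theta$. Since $f$ and $g$ take values in $[0,1]$, so does $w$, and
\[
\{w>t\}\subseteq\{f>t\}\oplus\{g>t\}\qquad\text{for }0<t<1.
\]
The two sets on the right are intervals, so the length of their sum is the sum of their lengths. Integrating over $t\in(0,1)$, we obtain
\begin{equation}\label{eq:w}
\int w\le\int f+\int g\le\frac1\theta+s.
\end{equation}

Now let $x\in\R^n$, and let $y$ be its nearest point in $\cT_n^\epsilon$. By the definition of $\cT_n^\epsilon$, we have $\prod_if(y_i)\ge e^{-k(h(X)+\epsilon)}$. Hence
\[
e^{-\pi d(x,\cT_n^\epsilon)^2/s^2}=\prod_{i=1}^ng(x_i-y_i)\le e^{k(h(X)+\epsilon)}\prod_{i=1}^nw(x_i).
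\]
Integrate over $x$, keep only the $k^{\text{th}}$ term of Hadwiger's formula, and apply \eqref{eq:w}. This gives
\[
\mu_n^\epsilon(k)\,s^{n-k}\le e^{k(h(X)+\epsilon)}\Big(\frac1\theta+s\Big)^n.
\]
For $s=(1-\theta)/\theta^2$, the bracket equals $\theta^{-2}$. Thus $\mu_n^\epsilon(k)\le e^{k(h(X)+\epsilon)}\theta^{-2k}(1-\theta)^{-(n-k)}$, which is the claim.
\end{proof}

\subsection{Super-additive arrays}

\begin{definition}
An array of real numbers $a(n,k)$, indexed by integers $0\le k\le n$, is \emph{super-additive} if $a(m+n,j+k)\ge a(m,j)+a(n,k)$ whenever $0\le j\le m$ and $0\le k\le n$.
\end{definition}

For $\theta\in(0,1)$ and $\phi\in[0,1]$, put
\[
R(\theta,\phi):=\max\Big\{\frac\phi\theta,\ \frac{1-\phi}{1-\theta}\Big\}.
\]
The function $R$ is positive and continuous, with $R(\theta,\theta)=1$ and $R(\theta,1)=1/\theta$.

\begin{lemma}\label{lem:fekete}
Let $a$ be a non-negative super-additive array. Suppose that $0\le k_n\le n$ and $0\le j_m\le m$ are integers with $k_n/n\to\theta\in(0,1)$ and $j_m/m\to\phi\in[0,1]$. Then
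\[
\limsup_{m\to\infty}\frac{a(m,j_m)}m\le R(\theta,\phi)\,\liminf_{n\to\infty}\frac{a(n,k_n)}n.
\]
\end{lemma}

\begin{proof}
Fix $m\ge1$ and write $j=j_m$. For $n$ large enough that $0<k_n<n$, let
\[
q:=\Big\lfloor\frac{n}{m\,R(k_n/n,\,j/m)}\Big\rfloor .
\]
The definition of $R$ gives $qj\le k_n$ and $q(m-j)\le n-k_n$; that is, $0\le k_n-qj\le n-qm$. Therefore
\[
a(n,k_n)\ge q\,a(m,j)+a(n-qm,\,k_n-qj)\ge q\,a(m,j).
\]
Dividing by $n$ and letting $n\to\infty$, we find
\[
\frac{a(m,j_m)}m\le R(\theta,j_m/m)\,\liminf_{n\to\infty}\frac{a(n,k_n)}n.
\]
Now let $m\to\infty$.
\end{proof}

\section{Proof of the main theorem: Part A}\label{sec:A}

A random variable cannot exceed its mean almost surely, so $\Phi(X)\le h(X)$ with positive probability. The compact interval $I:=\{\Phi\le h(X)\}$ thus has positive length. Rescaling $X$ rescales $I$ by the same factor. By Remark \ref{rem:scale}, we may and do assume in this section and the next that $|I|=1$.

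\begin{theorem}[Part A of Theorem \ref{thm:main}]\label{thm:A}
The limits defining $h_X$ exist and are finite on $[0,1]$. We have $h_X(0)=0$, $h_X(1)=h(X)$, and
\begin{equation}\label{eq:compare}
h_X(\phi)\le R(\theta,\phi)\,h_X(\theta)\qquad\text{for all }\theta\in(0,1)\text{ and }\phi\in[0,1].
\end{equation}
\end{theorem}

\begin{proof}
Fix $\epsilon>0$, and put $a(n,k):=\log\mu_n^\epsilon(k)$ and $a(0,0):=0$. The definition of typical sets gives
\[
I^n\subseteq\cT_n^\epsilon\qquad\text{and}\qquad\cT_m^\epsilon\times\cT_n^\epsilon\subseteq\cT_{m+n}^\epsilon.
\]
By Theorem \ref{thm:classical}(a) and (c), these inclusions imply, respectively,
\[
\mu_n^\epsilon(k)\ge\binom nk\ge1\qquad\text{and}\qquad\mu_{m+n}^\epsilon(j+k)\ge\mu_m^\epsilon(j)\,\mu_n^\epsilon(k).
\]
So $a$ is non-negative and super-additive. Consider
\[
h^\epsilon(\theta):=\lim_{n\to\infty}\frac{a(n,\lfloor n\theta\rfloor)}n.
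\]
For $\theta\in(0,1)$, this limit exists by Lemma \ref{lem:fekete} with $\phi=\theta$. For $\theta=0$, it equals $0$. For $\theta=1$, it exists by Fekete's lemma: if $b_{m+n}\ge b_m+b_n$ for all $m,n\geq 1$, then $b_n/n$ converges to its supremum. Lemmas \ref{lem:upper} and \ref{lem:fekete} now give
\begin{equation}\label{eq:eps}
0\le h^\epsilon(\phi)\le\phi\,(h(X)+\epsilon)+\psi(\phi)
\qquad\text{and}\qquad
h^\epsilon(\phi)\le R(\theta,\phi)\,h^\epsilon(\theta)
\end{equation}
for $\phi\in[0,1]$ and $\theta\in(0,1)$. As $\epsilon$ decreases, the typical sets shrink, so $h^\epsilon$ decreases to a finite limit $h_X$. Inequality \eqref{eq:compare} follows from \eqref{eq:eps}.

It remains to evaluate $h_X(1)$, which is the usual equipartition argument. The set of $x\in\R^n$ with $|\frac1n\sum_i\Phi(x_i)-h(X)|\le\epsilon$ lies in $\cT_n^\epsilon$. By the weak law of large numbers, its probability under the product density tends to $1$, and on it that density is at most $e^{-n(h(X)-\epsilon)}$. Hence $h^\epsilon(1)\ge h(X)-\epsilon$. Since $h^\epsilon(1)\le h(X)+\epsilon$ by \eqref{eq:eps}, we conclude that $h_X(1)=h(X)$.
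\end{proof}

\section{Proof of the main theorem: Part B}\label{sec:B}

\begin{theorem}[Part B of Theorem \ref{thm:main}]
The function $h_X$ satisfies \eqref{eq:sandwich} and is continuous on $[0,1]$.
\end{theorem}

\begin{proof}
The upper bound in \eqref{eq:sandwich} is the limit of the first part of \eqref{eq:eps} as $\epsilon\to0_+$. The lower bound is \eqref{eq:compare} with $\phi=1$ when $\theta\in(0,1)$, and is an equality at the endpoints. Since $\psi$ tends to $0$ at both endpoints, \eqref{eq:sandwich} shows that $h_X$ is continuous at $0$ and $1$.

For $\theta,\phi\in(0,1)$, two applications of \eqref{eq:compare} give
\[
\frac{h_X(\theta)}{R(\phi,\theta)}\le h_X(\phi)\le R(\theta,\phi)\,h_X(\theta).
\]
Both bounds tend to $h_X(\theta)$ as $\phi\to\theta$, so $h_X$ is continuous on $(0,1)$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
Jog \& Anantharam also show that $h_X$ is concave. We did not need this, but it follows quickly. By Lemma \ref{lem:fekete}, $a(n,k_n)/n\to h^\epsilon(\theta)$ for every sequence with $k_n/n\to\theta\in(0,1)$. For $\theta,\phi\in(0,1)$, divide the inequality
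\[
a(2n,\lfloor n\theta\rfloor+\lfloor n\phi\rfloor)\ge a(n,\lfloor n\theta\rfloor)+a(n,\lfloor n\phi\rfloor)
\]
by $2n$, and let $n\to\infty$ and then $\epsilon\to0_+$. Thus $h_X$ is midpoint concave on $(0,1)$. Being continuous on $[0,1]$, it is concave there.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have deduced the existence and continuity of intrinsic entropies from two elementary estimates, with no smoothness, symmetry or support assumption on the log-concave density. The argument also shows that $h_X(\theta)-\theta h(X)$ lies in an interval that does not depend on $X$, and it gives the upper bound in every finite dimension (Lemma \ref{lem:upper}).

We do not claim that $\psi$ is optimal, and it would be interesting to find the smallest function that can replace it in \eqref{eq:sandwich}. Unlike \cite{KMP26,Sad26}, our proof gives no formula for the rate. It also does not address the entropy power inequality for intrinsic entropies conjectured in \cite{JA15,JA17}.

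\begin{thebibliography}{99}

\bibitem{AHY19}
D.~Alonso-Guti\'errez, M.~A. Hern\'andez Cifre, and J.~Yepes Nicol\'as.
Further inequalities for the (generalized) Wills functional.
arXiv:1912.07993, 2019.

\bibitem{Had75}
H.~Hadwiger.
Das Wills'sche Funktional.
\emph{Monatshefte f\"ur Mathematik}, 79:213--221, 1975.

\bibitem{JvR16}
E.~J. Janse van Rensburg.
Supermultiplicative relations in models of interacting self-avoiding walks and polygons.
arXiv:1603.08553, 2016.

\bibitem{JA15}
V.~Jog and V.~Anantharam.
On the geometry of convex typical sets.
In \emph{Proceedings of the IEEE International Symposium on Information Theory}, 2015.

\bibitem{JA17}
V.~Jog and V.~Anantharam.
Intrinsic entropies of log-concave distributions.
arXiv:1702.01203, 2017.

\bibitem{KMP26}
Z.~Kabluchko, A.~Marynych, and J.~Prochno.
Intrinsic volumes of $\ell_p$-balls and a continuum of Maxwell--Poincar\'e--Borel laws for their curvature measures.
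arXiv:2605.11995, 2026.

\bibitem{KP20}
Z.~Kabluchko and J.~Prochno.
The maximum entropy principle and volumetric properties of Orlicz balls.
arXiv:2007.05247, 2020.

\bibitem{KR97}
D.~A. Klain and G.-C. Rota.
\emph{Introduction to Geometric Probability}.
Cambridge University Press, 1997.

\bibitem{Sad26}
M.~Sadok.
Exponential profiles for the intrinsic volumes of Orlicz balls.
arXiv:2610.16904, 2026.

\bibitem{Sch14}
R.~Schneider.
\emph{Convex Bodies: The Brunn--Minkowski Theory}.
Cambridge University Press, second edition, 2014.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:classical}(b) and (c)}\label{app}

Both arguments are classical \cite{Had75}. The integrand in (b) is the integral of $e^{-u}$ over those $u\geq 0$ for which $d(x,K)\le s\sqrt{u/\pi}$. By Fubini's theorem and Steiner's formula,
\[
\int_{\R^n}e^{-\pi d(x,K)^2/s^2}\,dx
=\int_0^\infty\big|K\oplus s\sqrt{u/\pi}\,B_n\big|\,e^{-u}\,du
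=\sum_{j=0}^nV_{n-j}(K)\,s^j\,\frac{\omega_j\,\Gamma(1+j/2)}{\pi^{j/2}}.
\]
The last fraction equals $1$, which proves (b). Since $d((x,y),K\times L)^2=d(x,K)^2+d(y,L)^2$, the integral in (b) for $K\times L$ is the product of the integrals for $K$ and for $L$. Comparing the coefficients of $s^{m+n-i}$ gives (c).

\end{document}
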